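\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Bounded critical norms at a singularity]{Bounded critical norms at a singularity of fractional harmonic map flows and of Navier--Stokes type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the endpoint regularity criterion of Escauriaza, Seregin and \v Sver\'ak, which holds for the harmonic map heat flow, fails for the heat flow of $s$-harmonic maps, for every $0<s<1$ and in every dimension $n\ge2$. This includes the half-harmonic flow. For a suitable smoothly embedded $n$-sphere as target, we construct a smooth finite energy solution which blows up in finite time, stays bounded in the critical Sobolev and Besov spaces, and tends to a constant map. The criterion also fails for three-dimensional incompressible systems which have the scaling, the local flux structure and the energy identity of the Navier--Stokes equations. This second result holds for every dissipation exponent $\frac12<s<\frac54$, including the ordinary Laplacian.
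\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The blow-up problem in critical spaces for fractional dissipation}
Let $n\ge2$ and $0<s<1$, and let $N$ be a smooth closed submanifold of $\R^K$. The heat flow of $s$-harmonic maps is the system
$$
{\rm(HF)}\qquad u:\R^n\times[0,T)\to N,\qquad \partial_tu+(-\Delta)^su\perp T_uN .
$$
It is the $L^2$ gradient flow of the energy $\frac12\|u\|_{\dot H^s}^2$, and it is invariant under $u\mapsto u(\lambda x,\lambda^{2s}t)$. The energy is supercritical for this scaling, while the spaces
\begin{equation}\label{chain}
\dot H^{n/2}\hookrightarrow\dot W^{1,n}\hookrightarrow\dot B^{n/p}_{p,q}\qquad(n<p<\infty,\ n\le q<\infty)
\end{equation}
are critical. We study the following problem.

\medskip\noindent{\bf Question:} Let $X$ be one of the spaces in \eqref{chain}. If a smooth solution becomes singular at a finite time $T$, must $\|u(t)\|_X$ be unbounded as $t\to T$?
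\medskip

For the Navier--Stokes equations and $X=L^3(\R^3)$, the positive answer is the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. They rescale around a singular point, show that the limit vanishes at the blow-up time, and rule it out by backward uniqueness and unique continuation for the heat operator. Wang \cite{Wang} used this method to prove that $\|\nabla u(t)\|_{L^n}$ is unbounded at a singularity of the harmonic map heat flow ($s=1$, $n\ge3$), for every closed target. The answer is also positive for magnetohydrodynamics \cite{MNS} and for the supercritical semilinear heat equation \cite{MT}. The corresponding question for biharmonic maps was raised in \cite{HHW}.

Fractional harmonic maps were introduced in \cite{DR}, and weak solutions of their heat flow were constructed in \cite{SSW}. For $s=\frac12$, regularity and bubbling in the conformal dimension are studied in \cite{Wet,Str,SWZ}, small critical data in \cite{MS}, and weak-strong uniqueness in \cite{KMS}. To our knowledge the Question was open for every $s<1$. We show that the answer is no for all these $s$ and all the spaces \eqref{chain} (Theorem~\ref{thm1}).

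The same question is open for the Navier--Stokes equations with dissipation $(-\Delta)^s$, $s\neq1$, $\frac12<s<\frac54$, although partial regularity is known for $s>\frac34$ \cite{TY,CDM}. We consider it in the following class of systems. The unknown $u=(u^1,\dots,u^M)$ consists of $M$ vector fields on $\R^3$, so it takes values in $\E=(\R^3)^M$:
$$
{\rm(NS_\Psi)}\qquad
\left\{\begin{aligned}
&\partial_tu^a+\sum_{j=1}^3\partial_j\big(\nabla_{u^a}\Psi_j(u)\big)+(-\Delta)^su^a+\nabla p^a=0,\\
&\dv u^a=0,\qquad 1\le a\le M .
\end{aligned}\right.
$$
The functions $\Psi_j:\E\to\R$ are smooth away from $0$, and $\Psi_j(\lambda v)=\lambda^3\Psi_j(v)$ for all $\lambda\in\R$. The Navier--Stokes equations correspond to $\Psi_j=\frac12|u|^2u_j$, and magnetohydrodynamics to $\Psi_j=\frac12(|u|^2+|b|^2)u_j-(u\cdot b)b_j$. All these systems have the same scaling, with critical spaces $\dot H^{\frac52-2s}$, $L^{\frac3{2s-1}}$ and $\dot B^{1-2s+3/p}_{p,q}$. Their smooth solutions satisfy the local energy identity
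$$
\partial_t\tfrac12|u|^2+\sum_j\partial_j\Big(2\Psi_j(u)+\sum_ap^au^a_j\Big)+u\cdot(-\Delta)^su=0 .
$$
We show that this structure does not force critical norms to blow up (Theorem~\ref{thm2}). The closest earlier examples that we know are Scheffer's singular solutions of the Navier--Stokes inequality \cite{Sch} and Tao's averaged equation \cite{Tao1}. The former are bounded in $L^3$ but do not solve an autonomous equation, and the latter has a nonlocal flux.

\subsection{Self-similar variables and statement of main results}
We use the notation
$$
A=(-\Delta)^s,\qquad D=y\cdot\nabla,\qquad L=A+\tfrac1{2s}D,\qquad H^\infty=\bigcap_kH^k(\R^n).
$$
For $\mu\in\R$, the function
\begin{equation}\label{ss}
u(x,t)=(T-t)^{-\mu}\,U(y),\qquad y=(T-t)^{-\frac1{2s}}x,
\end{equation}
satisfies
\begin{equation}\label{sseq}
(\partial_t+A)u=(T-t)^{-\mu-1}(L+\mu)U .
\end{equation}
A self-similar profile usually behaves like $|y|^{-2s\mu}$ at infinity. This tail is the value of $u$ at time $T$, and it makes the critical norms infinite. Our profiles belong to $H^\infty$, so they leave nothing behind at time $T$.

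\begin{thm}\label{thm1}
Let $n\ge2$ and $0<s<1$. There are a smooth submanifold $N\subset\R^K$, diffeomorphic to $\mathbb S^n$ and containing $0$, and a nonconstant map $U\in H^\infty(\R^n;\R^K)$ with values in $N$, such that \eqref{ss} with $\mu=0$ solves {\rm(HF)} for $t<T$. In particular $\|\nabla u(t)\|_{L^\infty}\to\infty$ as $t\to T$, whereas
$$
\sup_{t<T}\Big(\|u(t)\|_{\dot H^{n/2}}+\|\nabla u(t)\|_{L^n}+\|u(t)\|_{\dot B^{n/p}_{p,q}}\Big)<\infty
$$
for all $2\le p\le\infty$ and $1\le q\le\infty$.
\end{thm}

\begin{thm}\label{thm2}
Let $\frac12<s<\frac54$. There are a system {\rm(NS$_\Psi$)} and a nonzero $U\in H^\infty(\R^3;\E)$ such that \eqref{ss} with $\mu=1-\frac1{2s}$ solves it for $t<T$. In particular $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, whereas $u(t)$ stays bounded in $\dot H^{\frac52-2s}$, in $L^{\frac3{2s-1}}$, and in $\dot B^{1-2s+3/p}_{p,q}$ for all $2\le p\le\infty$ and $1\le q\le\infty$.
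\end{thm}

The assertions about norms follow by scaling, because $H^\infty$ is contained in each of the spaces listed.

\begin{remark}\rm
Both solutions become extinct at time $T$. In Theorem~\ref{thm1}, $\|u(t)\|_{\dot H^s}^2=c(T-t)^{\frac n{2s}-1}$, and in Theorem~\ref{thm2}, $\|u(t)\|_{L^2}^2=c(T-t)^{\frac5{2s}-2}$. For $s=1$, Theorem~\ref{thm2} shows that the theorem of \cite{ESS} does not extend to the class (NS$_\Psi$). What is lost is the fact that the vorticity equation is homogeneous in the vorticity.
\end{remark}

\begin{remark}\rm
The target $N$ and the functions $\Psi_j$ are constructed in the proofs, and the $\Psi_j$ are not polynomials. We do not settle the Question for the standard round sphere, nor for the fractional Navier--Stokes equations themselves.
\end{remark}

In both proofs the solution is chosen first and the equation afterwards, as in Tao's construction for wave systems \cite{Tao2}. The use of oscillating components and of free maps goes back to Nash \cite{Nash1,Nash2}; see also \cite{Gro}. Self-similar profiles without the algebraic tail were studied, formally and numerically, for fourth order reaction-diffusion equations in \cite{Gal}.

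Section~\ref{sec2} contains the proof of Theorem~\ref{thm1}, except for a density statement which is proved in Section~\ref{sec3}. Theorem~\ref{thm2} is proved in Section~\ref{sec4}. Appendix~\ref{appA} solves the linear profile equation, and Appendix~\ref{appB} lists the classical facts on $(-\Delta)^s$ that we use.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Main steps of the proof}
Write $y=r\omega$ with $|\omega|=1$. For $\ell\ge0$, let $Y_\ell$ be a vector-valued function on $\mathbb S^{n-1}$ whose entries form an orthonormal basis of the real spherical harmonics of degree $\ell$, multiplied by the constant which makes $|Y_\ell|\equiv1$. We take $Y_0=1$ and $Y_1=\omega$.

A \emph{mode} of degree $\ell$ is a map $V=g(r)Y_\ell(\omega)$. By rotation invariance $LV$ is again a mode of degree $\ell$, which we write $(L_\ell g)Y_\ell$. The \emph{defect} of $V$ is the radial function
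$$
\B(V)=DV\cdot LV=Dg\,L_\ell g .
$$
Our profile will be a finite list of modes. Since $|Y_\ell|=1$, the vector $LU$ is then orthogonal to the angular derivatives of $U$. It is orthogonal to the radial derivative exactly when the defects add up to zero.

Theorem~\ref{thm1} follows from \eqref{sseq} and the three statements below.

\begin{prop}[A linear profile with a tail]\label{p1}
There are $h_0\in C_c^\infty(0,\infty)$ and a mode $f_0\omega\in H^\infty$ with $L_1f_0=h_0$, such that $f=f_0$ satisfies
\begin{equation}\label{shape}
f'\neq0\ \text{ on }[0,a],\qquad f(b)f'(b)<0,\qquad |f(r)|<|f(b)|\ \text{ for }r>b,
\end{equation}
for all small $a>0$ and for some arbitrarily large values of $b$.
\end{prop}

\begin{prop}[Cancellation of the defects]\label{p2}
There are $0<a<b$, a mode $f\omega\in H^\infty$, and smooth modes $V_1,\dots,V_p$ vanishing for $r\ge b$, such that:
\begin{itemize}
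\item[(i)] $f$ satisfies \eqref{shape}, and $L_1f=0$ for $r\ge b$;
\item[(ii)] $V_1=g_1(r)$, with $g_1=1$ on $[0,a]$ and $g_1'<0$ on $(a,b)$, and $V_2=g_2(r)\omega$, with $g_2>0$ on $(a,b)$;
\item[(iii)] $\B(f\omega)+\B(V_1)+\dots+\B(V_p)=0$.
\end{itemize}
\end{prop}

\begin{prop}[Existence of a target]\label{p3}
Let $U=(f\omega,V_1,\dots,V_p):\R^n\to\R^K$ be given by Proposition~\ref{p2}. There is a smoothly embedded $n$-sphere $N\subset\R^K$, containing $0$ and $U(\R^n)$, such that $LU\perp T_UN$ everywhere.
\end{prop}

\subsection{The linear profile equation and the cone of defects}
We need two tools. The first is proved in Appendix~\ref{appA} and is used for both theorems. Here $\hat h(\xi)=\int e^{-iy\cdot\xi}h(y)\,dy$.

\begin{lemma}\label{lin}
Let $s>0$ and $\beta:=n-2s\mu>0$. Let $h$ be a Schwartz function or a compactly supported distribution such that
\begin{equation}\label{Z}
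\int_0^\infty e^{-\sigma^{2s}}\sigma^{\beta-1}\hat h(\sigma\theta)\,d\sigma=0\qquad\text{for all }\theta\in\mathbb S^{n-1}.
\end{equation}
Define $S_\mu h$ by
\begin{equation}\label{S}
\widehat{S_\mu h}(\xi)=2s\int_1^\infty e^{(1-\lambda^{2s})|\xi|^{2s}}\lambda^{\beta-1}\hat h(\lambda\xi)\,d\lambda .
\end{equation}
Then $(L+\mu)S_\mu h=h$, and for every $k\in\R$
\begin{equation}\label{Sb}
\|S_\mu h\|_{H^k}\le C_k\Big(\|h\|_{H^k}+\sup_{|\xi|\le1}|\hat h(\xi)|\Big).
\end{equation}
If $h$ is a Schwartz function and $s\ge\frac12$, then $\phi=S_\mu h$ satisfies $\hat\phi(0)=-\frac{2s}\beta\hat h(0)$ and
\begin{equation}\label{sym}
\big|\partial^\gamma\big(\hat\phi(\xi)-\hat\phi(0)\big)\big|\le C_\gamma|\xi|^{1-|\gamma|}\qquad\text{for all }\gamma\text{ and all }\xi\ne0 .
\end{equation}
\end{lemma}

In this section $\mu=0$ and $\beta=n$. If $h(r)$ has compact support in $(0,\infty)$, the Fourier transform of $h\omega$ has the form $-iH(|\xi|)\xi/|\xi|$. So \eqref{Z} for $h\omega$ is the single condition
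$$
\Pi(h):=\int_{\R^n}e^{-|\xi|^{2s}}H(|\xi|)\,d\xi=0 .
$$
The functional $\Pi$ is integration against a smooth function which is not identically zero. We fix $h_*\in C_c^\infty(0,\infty)$ with $\Pi(h_*)=1$, and define $Sh$ by
\begin{equation}\label{St}
(Sh)\,\omega=S_0\big((h-\Pi(h)h_*)\,\omega\big),\qquad\text{so that}\qquad L_1Sh=h-\Pi(h)h_* .
\end{equation}

The second tool is proved in Section~\ref{sec3}. Given $I=(a_0,b)$ with $0<a_0<b$, we call a smooth mode \emph{auxiliary} if it is constant for $r\le a_0$ and zero for $r\ge b$. Its defect is smooth and supported in $\bar I$. Let $\C$ be the set of finite sums of defects of auxiliary modes. It is a convex cone, since $\B(cV)=c^2\B(V)$.

\begin{prop}[Density of defects]\label{dense}
Let $b>0$. If $a_0$ is small enough, then $\C$ is dense in $H^k_0(I)$ for every integer $k\geq0$.
\end{prop}

\subsection{[Step 1] A linear profile with a tail}
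Let $h\in C_c^\infty(0,\infty)$ with $\Pi(h)=0$, and let $f=Sh$. Computing $\dv(f\omega)$ at the origin from \eqref{S} and Fubini's theorem gives
$$
nf'(0)=(2\pi)^{-n}\int_{\R^n}\mathfrak m(|\xi|)H(|\xi|)\,d\xi,\qquad \mathfrak m(\sigma)=2s\int_0^\sigma e^{\rho^{2s}-\sigma^{2s}}d\rho .
$$
Suppose that this vanishes for all such $h$. Then there is a constant $c$ such that $\int(\mathfrak m-ce^{-|\xi|^{2s}})H\,d\xi=0$ for every $h\in C_c^\infty(0,\infty)$. The inverse Fourier transform of
$$
\big(\mathfrak m(|\xi|)-ce^{-|\xi|^{2s}}\big)\frac{\xi}{|\xi|}
$$
is $O(n)$-equivariant and annihilates all the fields $h\omega$. By averaging test fields over $O(n)$, it is supported at the origin. The displayed function is therefore a polynomial. It is odd, and it is $o(|\xi|)$ at infinity, so it is zero. This is impossible because $\mathfrak m(0)=0<\mathfrak m(1)$. Hence we can fix $h_0$ with $\Pi(h_0)=0$ such that $f_0=Sh_0$ has $f_0'(0)\ne0$.

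We claim that $W=f_0\omega$ does not have compact support. If it did, so would $AW=h_0\omega-\frac1{2s}DW$, and both $\hat W$ and $|\xi|^{2s}\hat W$ would be entire. Restrict them to a line through $0$ on which $\hat W\not\equiv0$. Then $|\tau|^{2s}$ would agree for real $\tau$ with a function meromorphic near $0$, which is false for $0<s<1$.

Finally let $R>0$. By Sard's theorem $f_0^2$ has a regular value $c'$ with $0<c'<\sup_{r>R}f_0^2$. Since $f_0\to0$ at infinity, there is a largest $b$ with $f_0(b)^2=c'$. It satisfies $b>R$ and the last two conditions in \eqref{shape}. The first condition holds for small $a$ because $f_0'(0)\neq0$. Proposition~\ref{p1} is proved. \hfill$\Box$

\subsection{[Step 2] Cancellation of the defects}
Choose $a,b$ as in Proposition~\ref{p1}, with $h_0$ and $h_*$ supported in $(a,b)$. Then choose $a_0<a$ as in Proposition~\ref{dense}. Fix an integer $k>\frac n2+1$, and let $\mathcal Y=H^k_0(I)$, its elements being extended by zero.

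\medskip\noindent{\it Operators on the half-line.}
We use $\log r$ as coordinate, so that $D$ is the derivative. By Appendix~\ref{appB}, $L_\ell$ is a pseudodifferential operator with symbol $r^{-2s}\gamma_\ell(\kappa)+\frac{i\kappa}{2s}$, where $\gamma_\ell(\kappa)=|\kappa|^{2s}+O(|\kappa|^{2s-1})$. It is elliptic of order $d=\max(1,2s)$. We use only the elementary calculus \cite[Section 18.1]{Hor}, and all parametrices are chosen real.

Between compactly supported cut-offs, $S$ is a pseudodifferential operator of order $-d$. To see this, let $h$ be a distribution supported in a fixed compact set, and let $\chi\in C_c^\infty(0,\infty)$ equal $1$ on a large open interval. On that interval
$$
L_1(\chi Sh)=h-\Pi(h)h_*-\omega\cdot A\big((1-\chi)(Sh)\,\omega\big).
$$
The last two terms are smoothing operators applied to $h$, by \eqref{Sb} and \eqref{kernel}. It remains to apply a parametrix of $L_1$.

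\medskip\noindent{\it Two correctors.}
The set $\operatorname{supp}h_0\cup\{r\in\bar I:f_0'(r)=0\}$ is a compact subset of $(a,b)$. Let $\zeta\in C_c^\infty(a,b)$ equal $1$ near it, and let $J\Subset(a,b)$ be an open interval containing $\operatorname{supp}\zeta$. Choose $\vartheta\in C_c^\infty(0,\infty)$, vanishing near $\operatorname{supp}h_0$, such that
$$
\vartheta\,Df_0=1-\zeta\quad\text{on }\bar I .
$$

Next choose a mode $g\in C_c^\infty(a,b)$ of degree zero as follows. If $s\ge\frac12$, take $Dg\neq0$ on $J$. If $s<\frac12$, take $g\ge0$, $g\not\equiv0$, with $g=0$ on $J$; then $L_0g=Ag<0$ on $J$ by \eqref{kernel}. In both cases the operator
$$
P\phi=Dg\,L_0\phi+(L_0g)\,D\phi
$$
is elliptic of order $d$ on $J$. Hence there is an operator $P^\sharp$ of order $-d$, with kernel compactly supported in $J\times J$, such that $PP^\sharp-\zeta$ is smoothing.

For $e\in\mathcal Y$, set $\psi=S(\vartheta e)$ and $\phi=P^\sharp e$. Expanding and using \eqref{St},
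\begin{equation}\label{exp}
\B\big((f_0+\psi)\omega\big)+\B(g+\phi)=\B(f_0\omega)+\B(g)+e+\mathcal Ke+\Q(e),
\end{equation}
where
\begin{align*}
\mathcal Ke&=-\Pi(\vartheta e)\,h_*Df_0+h_0\,D\psi+(PP^\sharp-\zeta)e,\\
\Q(e)&=D\psi\,\big(\vartheta e-\Pi(\vartheta e)h_*\big)+D\phi\,L_0\phi .
\end{align*}
All these terms are supported in $\bar I$. Since $h_0$ and $\vartheta$ have disjoint supports, $\mathcal K$ is smoothing, and so it is compact on $\mathcal Y$. After inserting cut-offs equal to $1$ near $\bar I$, we can write
\begin{equation}\label{Qform}
\Q(e)=(T_1e)(T_2e)+(T_3e)(T_4e),
\end{equation}
where the $T_i$ have order $0$ and compactly supported kernels. Thus $\Q$ is a bounded quadratic map from $\mathcal Y$ to itself.

\medskip\noindent{\it Solving the equation.}
The range of $1+\mathcal K$ is closed and has finite codimension. By Proposition~\ref{dense}, there are auxiliary modes $W_1,\dots,W_q$ whose defects span a complement of it. The smooth map
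$$
\mathcal F:\mathcal Y\times\R^q\to\mathcal Y,\qquad \mathcal F(e,\tau)=e+\mathcal Ke+\Q(e)+\sum_i\tau_i\B(W_i),
$$
has a surjective derivative at $0$. So for every $\varepsilon\in(0,1)$, the image of the ball of radius $\varepsilon$ contains a neighbourhood of $0$.

Fix auxiliary modes $V_1,V_2$ as in (ii), and put
$$
e_0=\B(f_0\omega)+\B(g)+\B(V_1)+\B(V_2)+\sum_i\B(W_i).
$$
This function is smooth and supported in $\bar I$. By Proposition~\ref{dense} again, there is $e_1\in\C$ with $e_0+e_1$ as small as we like in $\mathcal Y$. We can therefore solve
\begin{equation}\label{solve}
\mathcal F(e,\tau)=-(e_0+e_1),\qquad \|e\|_{\mathcal Y}+|\tau|<\varepsilon .
\end{equation}
Set $f=f_0+\psi$. Let $V_3,\dots,V_p$ consist of $g+\phi$, the modes $\sqrt{1+\tau_i}\,W_i$, and the modes whose defects make up $e_1$. Then (iii) follows from \eqref{exp} and \eqref{solve}.

The function $L_1f$ is supported in $\bar I$. By \eqref{Sb} and the Sobolev embedding, $\|\psi\omega\|_{C^1(\R^n)}\le C\varepsilon$. Since $f_0\to0$ at infinity, the conditions \eqref{shape} persist for small $\varepsilon$. This gives (i).

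\medskip\noindent{\it Smoothness.}
By \eqref{solve}, $e+\Q(e)$ is smooth and compactly supported. Suppose that $e\in H^j$ for some $j\ge k$, and apply $D^j$, using \eqref{Qform}. The commutators $[D^j,T_i]e$ belong to $H^1$. So do the products in which each factor receives at most $j-1$ derivatives, because $H^1$ is an algebra in one dimension. Hence
$$
\big(1+\Q'(e)\big)D^je\in H^1 .
$$
The operator $\Q'(e)$ does not depend on $j$, and its norm on both $L^2$ and $H^1$ is at most $C\|e\|_{H^1}$. For small $\varepsilon$, the operator $1+\Q'(e)$ is invertible on both spaces, and so $D^je\in H^1$. By induction $e\in C_c^\infty(0,\infty)$. Therefore $\phi$ is smooth, and $f\omega\in H^\infty$ by \eqref{Sb}. Proposition~\ref{p2} is proved. \hfill$\Box$

\subsection{[Step 3] Existence of a target}
We first check that $U$ embeds the closed ball $\{r\le b\}$. Suppose that $U(r\omega)=U(r'\omega')$ with $r,r'\le b$. The component $g_1$ shows that either $r,r'\le a$ or $r=r'>a$. In the first case the two points agree, because $f\omega$ is injective on $\{r\le a\}$. In the second case they agree because $(f,g_2)\ne(0,0)$ on $(0,b]$.

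At the origin the differential of $f\omega$ is $f'(0)\,{\rm Id}$. For $0<r\le b$, the radial derivative of $U$ is orthogonal to the angular derivatives. It is nonzero because $(f',g_1')\neq(0,0)$, and the angular derivatives have full rank because $(f,g_2)\ne(0,0)$. So $U$ is an injective immersion on the ball.

Let $\tilde f$ be a smooth function which equals $f$ on $[0,b]$, satisfies $\tilde f\tilde f'<0$ on $[b,\infty)$, and equals $\pm1/r$ for large $r$. Put $\tilde U=(\tilde f\omega,V_1,\dots,V_p)$. It maps $\{r\ge b\}$ diffeomorphically onto the flat disc
$$
\mathbb D=\{(z,0):z\in\R^n,\ |z|\le|f(b)|\}
$$
minus its centre. This disc does not meet $U(\{r<b\})$, on which $g_1>0$. Near infinity $\tilde U=(\pm y/|y|^2,0)$. Hence $\tilde U$ extends to a smooth embedding of $\mathbb S^n=\R^n\cup\{\infty\}$, and we let $N$ be its image.

For $r\le b$, the space $T_UN$ is spanned by the derivatives of $U$. For $r>0$ the vector $LU$ is orthogonal to the angular ones because $|Y_\ell|=1$, and to the radial one by (iii). The origin follows by continuity. For $r>b$, \eqref{shape} shows that $U$ lies in the interior of $\mathbb D$, so $T_UN=\R^n\times\{0\}$. The corresponding component of $LU$ is $(L_1f)\omega$, which vanishes by (i). This proves Proposition~\ref{p3}, and with it Theorem~\ref{thm1}. \hfill$\Box$

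\section{Producing defects by oscillation: proof of Proposition \ref{dense}}\label{sec3}

Let $\overline\C$ be the closure of $\C$ in $H_0^k(I)$.

\subsection{Radial and angular oscillations}
\begin{lemma}\label{osc}
If $\Phi\ge0$ is smooth and supported in $\bar I$, then $\Phi$ and $r^{-2s}D\Phi$ belong to $\overline\C$.
\end{lemma}

\begin{proof}
Such a $\Phi$ is a limit in $C^\infty$ of squares $\varphi^2$ with $\varphi\in C_c^\infty(I)$. Indeed, it is flat at the endpoints, so we may first cut it off there, and then take $\varphi=\chi\sqrt{\Phi+\delta}$ with $\chi=1$ on its support. So assume $\Phi=\varphi^2$.

Let $g=\lambda^{-1}r^{i\lambda}\varphi$, with $\lambda\to\infty$. Its real and imaginary parts are auxiliary modes of degree zero, and their defects add up to
$$
\operatorname{Re}\big(\overline{Dg}\,Ag\big)+\tfrac1{2s}|Dg|^2 .
$$
By \eqref{st1}, $|\gamma_0(\lambda+\kappa)-\lambda^{2s}|\le C\lambda^{2s-1}(1+|\kappa|)^2$ for $\lambda\ge1$. Hence \eqref{mellin} gives
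$$
Ag=r^{i\lambda-2s}\big(\lambda^{2s-1}\varphi+O(\lambda^{2s-2})\big),\qquad Dg=r^{i\lambda}\big(i\varphi+\lambda^{-1}D\varphi\big),
$$
where the error is measured in $C^\infty(\bar I)$. The leading term of $\overline{Dg}\,Ag$ is purely imaginary, so the real part is $O(\lambda^{2s-2})$. As $s<1$, the sum of the two defects tends to $\frac1{2s}\varphi^2$.

Now let $V=\ell^{-s}\varphi Y_\ell$, with $\ell\to\infty$. By \eqref{mellin}, \eqref{st2} and dominated convergence, $\ell^{-2s}L_\ell\varphi\to r^{-2s}\varphi$ in $C^\infty(\bar I)$. So $\B(V)\to\frac12r^{-2s}D(\varphi^2)$.
\end{proof}

\subsection{A mode with negative cumulative defect}
The functions given by Lemma~\ref{osc} have nonnegative primitives with respect to $r^{2s-1}dr$. We need one defect of the opposite kind.

\begin{lemma}\label{neg}
If $a_0$ is small enough, there is an auxiliary mode $V$, vanishing near $r=b$, such that
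$$
\int_{a_0}^r\B(V)\,\rho^{2s-1}d\rho<0\qquad\text{for all }r>a_0 .
$$
\end{lemma}

\begin{proof}
Let $G_0=(1+r^2)^{s-\frac n2}$, so that $AG_0>0$ by \eqref{bubble}. Choose a smooth, concave, nondecreasing function $\theta$ such that $\theta(v)=v$ for $v\le G_0(2)$, and $\theta'(v)>0$ exactly when $v<G_0(1)$. Then $G_1=\theta\circ G_0$ is constant for $r\le1$, and $G_1'<0$ for $r>1$. By concavity and \eqref{kernel}, $AG_1\ge\theta'(G_0)AG_0\ge0$. The first inequality is strict, because $\theta$ is not affine on the range of $G_0$.

Let $G=G_1\,\chi(r/R)$, where $R\ge2$ and $\chi$ is a nonincreasing cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The functions $R^{n-2s}(G_1-G)(R\,\cdot)$ are bounded in $C^2(\R^n)$, so $|A(G_1-G)|\le CR^{-n}$. Thus for large $R$ we have $AG\ge c_0>0$ on $[1,2]$ and $AG\ge-CR^{-n}$ everywhere. Since $G'\le0$ and $\int|G'|\le C$,
$$
\int_1^rG'\,AG\,\rho^{2s}d\rho\le-c_0\int_1^{\min(r,2)}|G_1'|\,d\rho+CR^{2s-n}\mathbf 1_{r>2}.
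$$
As $n>2s$, we can fix $R$ so large that the right side is at most $-c\int_1^r|G'|\,d\rho$ for all $r>1$, with $c>0$.

Take $V=G(\cdot/a_0)$, with $2Ra_0<b$. For $r>1$,
$$
\int_{a_0}^{a_0r}\B(V)\,\rho^{2s-1}d\rho=\int_1^rG'\,AG\,\rho^{2s}d\rho+\frac{a_0^{2s}}{2s}\int_1^r|G'|^2\rho^{2s+1}d\rho .
$$
This is at most $(-c+Ca_0^{2s})\int_1^r|G'|\,d\rho$, which is negative for small $a_0$.
\end{proof}

\subsection{End of the proof}
Let $e\in C_c^\infty(I)$, and let $V$ be given by Lemma~\ref{neg}. For large $\lambda>0$, the function
$$
\Phi(r)=\int_{a_0}^r\big(e-\lambda\B(V)\big)\rho^{2s-1}d\rho
$$
is nonnegative. It is smooth, zero for $r\le a_0$, and constant on some interval $[b',b]$ with $b'<b$. Let $\chi$ be smooth and nondecreasing, zero for $r\le b'$ and equal to $1$ near $b$. Then
$$
e=\lambda\B(V)+r^{-2s}D\big((1-\chi)\Phi\big)+\Phi(b)\,r^{-2s}D\chi .
$$
The first term is in $\C$, and the other two are in $\overline\C$ by Lemma~\ref{osc}. So $\overline\C$ contains $C_c^\infty(I)$, and Proposition~\ref{dense} is proved. \hfill$\Box$

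\section{Navier--Stokes type systems: proof of Theorem \ref{thm2}}\label{sec4}

\subsection{Main steps of the proof}
In this section $n=3$, $\frac12<s<\frac54$ and $\mu=1-\frac1{2s}$. Repeated indices are summed, $\e_{jml}$ is the alternating symbol, and $\PP$ is the Leray projector, acting on each vector field. By \eqref{sseq}, we must solve
\begin{equation}\label{prof}
(L+\mu)U+\PP\,\partial_j\big(\nabla\Psi_j(U)\big)=0,\qquad \dv U^a=0 .
\end{equation}

\begin{definition}\label{free}
A smooth map $U$ with values in a Euclidean space $\E$ is \emph{free} at $y\in\R^3$ if the linear map
$$
\E^3\ni(\Theta_1,\Theta_2,\Theta_3)\longmapsto\big(\Theta_l\cdot U,\ \ \Theta_l\cdot\partial_mU,\ \ \e_{jml}\,\Theta_l\cdot\partial_m\partial_kU\big)(y)
$$
is onto $\R^3\times\R^{3\times3}\times\{\text{trace-free }3\times3\text{ matrices}\}$.
\end{definition}

Freeness is an open condition on the $2$-jet of $U$. It is preserved by dilating $y$, by rescaling components, and by appending new components. It implies that $U,\partial_1U,\partial_2U,\partial_3U$ are linearly independent, so that the induced map $[U]$ into the projective space of $\E$ is an immersion.

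\begin{prop}[A free profile]\label{q1}
There is a list $U=(U',U'')\in H^\infty(\R^3;\E)$ of divergence-free vector fields such that:
\begin{itemize}
\item[(i)] $(L+\mu)U=-\PP\,\partial_jF_j^0$, with $F^0_j\in C_c^\infty(\R^3;\E)$;
\item[(ii)] $U$ is free at every point, and $[U]$ is injective;
\item[(iii)] $U''$ never vanishes, and $|U''|/|U|\to0$ at infinity;
\item[(iv)] $\int U\cdot(L+\mu)U\,dy=0$.
\end{itemize}
\end{prop}

\begin{prop}[Existence of a flux]\label{q2}
For such a $U$ there are functions $\Psi_j$, as in {\rm(NS$_\Psi$)}, with $\partial_j(\nabla\Psi_j(U))=\partial_jF^0_j$.
\end{prop}

Together they give \eqref{prof}, and hence Theorem~\ref{thm2}.

\subsection{Building blocks}
For an integer $\nu\ge1$, put $\mu_\nu=\mu-\frac\nu{2s}$. The corresponding exponent in Lemma~\ref{lin} is $\beta=4-2s+\nu>0$. Let $\mathcal R_\nu$ be the space of functions $S_{\mu_\nu}h$, where $h\in C_c^\infty(\R^3)$ is real and radial and satisfies \eqref{Z}. For radial $h$, this is one linear condition.

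For $\phi\in\mathcal R_\nu$, the \emph{block of order $\nu$} generated by $\phi$ is the list of vector fields
$$
\mathbf V_\phi=\big(\PP(\mathbf e_i\,\partial^\alpha\phi)\big)_{1\le i\le3,\ |\alpha|=\nu},
$$
where $(\mathbf e_i)$ is the standard basis. These fields are divergence-free and belong to $H^\infty$. We have $(L+\mu)\partial^\alpha=\partial^\alpha(L+\mu_\nu)$, and $\PP$ commutes with $L$. Hence
$$
(L+\mu)\,\PP(\mathbf e_i\,\partial^\alpha\phi)=\PP(\mathbf e_i\,\partial^\alpha h),
$$
and every finite list of blocks satisfies (i). We record three further properties. Let $Z=1/(4\pi|y|)$.

\medskip\noindent{\it Tails.} For every $\gamma$, as $|y|\to\infty$,
\begin{equation}\label{tail}
\partial^\gamma\big(\PP(\mathbf e_i\,\partial^\alpha\phi)\big)_j=\hat\phi(0)\,\partial^\gamma\partial_i\partial_j\partial^\alpha Z+O\big(|y|^{-4-\nu-|\gamma|}\big).
\end{equation}
Indeed, away from the origin the remainder is the kernel of a multiplier whose derivatives of order $q$ are $O(|\xi|^{\nu+|\gamma|+1-q})$, by \eqref{sym}. A dyadic decomposition then gives the bound. The functional $h\mapsto\hat h(0)$ is not a multiple of the one in \eqref{Z}, so we can fix $\phi_\nu\in\mathcal R_\nu$ with $\hat\phi_\nu(0)=1$. Then $|\mathbf V_{\phi_\nu}|\simeq|y|^{-3-\nu}$ for large $|y|$.

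\medskip\noindent{\it Approximation.} Every real radial $\phi$ with $\hat\phi\in C_c^\infty(\R^3\setminus\{0\})$ is a limit in $H^\infty$ of elements of $\mathcal R_\nu$. Indeed $h=(L+\mu_\nu)\phi$ is a Schwartz function. By \eqref{ode}, it satisfies \eqref{Z} and $\phi=S_{\mu_\nu}h$. We approximate $h$ in the Schwartz class by radial test functions satisfying \eqref{Z}, and use \eqref{Sb}.

\medskip\noindent{\it Separation.} A distribution $\Lambda$ with finite support which annihilates all scalar entries of all blocks of order at least $2$ is zero. Indeed $\sum_i(\PP(\mathbf e_i\,\partial^\alpha\phi))_i=2\partial^\alpha\phi$. By approximation, the restriction of $\hat\Lambda$ to each sphere $|\xi|=\rho$ is therefore orthogonal to all $\xi^\alpha$ with $|\alpha|\ge2$. On the sphere these span all polynomials, so $\hat\Lambda=0$.

\subsection{[Step 1] A free profile}
We start with a sufficient condition for freeness.

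\begin{lemma}\label{harm}
Suppose that the $2$-jets at $y$ of the functions $\theta\cdot U$, $\theta\in\E$, include all jets with trace-free Hessian. Then $U$ is free at $y$.
\end{lemma}

\begin{proof}
We may prescribe $\Theta_l\cdot U$, $\Theta_l\cdot\partial_mU$ and $d_{lmk}=\Theta_l\cdot\partial_m\partial_kU$ at will, provided that $d_{lmk}$ is symmetric and trace-free in $(m,k)$. For a trace-free matrix $X$, take
$$
d_{lmk}=\e_{iml}X_{ik}+\e_{ikl}X_{im}-\tfrac23\delta_{mk}\,\e_{iql}X_{iq}.
$$
Then $\e_{jml}d_{lmk}=\frac73X_{jk}+\frac23X_{kj}$, and this ranges over all trace-free matrices.
\end{proof}

\noindent{\it The model at infinity.} Let $H_p=(\nabla^jZ)_{4\le j\le p}$. For large $p$, the hypothesis of Lemma~\ref{harm} holds for $H_p$ at a given point $y_0\ne0$. Otherwise there would be a constant coefficient operator $P(\partial)$ of order at most $2$, not a multiple of $\Delta$, such that all derivatives of $P(\partial)Z$ of order at least $4$ vanish at $y_0$. By analyticity and decay, $P(\partial)Z=0$ on $\R^3\setminus\{0\}$. Then $P(i\xi)/|\xi|^2$ would be a polynomial, which is a contradiction. By rotation and dilation, $H_p$ is free on all of $\R^3\setminus\{0\}$.

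Moreover $[H_{p+1}]$ is injective. Suppose that $H_{p+1}(y)=cH_{p+1}(z)$. Euler's relation $y\cdot\nabla\nabla^jZ=-(j+1)\nabla^jZ$, applied at $y$ and at $z$, gives $(y-z)\cdot\nabla H_p(z)=0$. Hence $y=z$.

\medskip\noindent{\it The exterior region.} Set $U'=\mathbf V_{\phi_1}$, and to begin with let $U''=(\mathbf V_{\phi_2},\dots,\mathbf V_{\phi_{p-1}})$. By \eqref{tail}, as $R\to\infty$ the maps
$$
\big(R^{3+\nu}\,\mathbf V_{\phi_\nu}(R\,\cdot)\big)_{2\le\nu\le p-1}
$$
converge in $C^2_{\rm loc}(\R^3\setminus\{0\})$ to $H_{p+1}$, up to repetition of entries. So $U''$ is free outside some ball.

If $[U''(y)]=[U''(z)]$ with $|y|$ and $|z|$ large, then $|y|\simeq|z|$, because $|\mathbf V_{\phi_3}|/|\mathbf V_{\phi_2}|\simeq|y|^{-1}$. After rescaling, both points lie in a fixed compact annulus. There $[H_{p+1}]$ is an embedding, and embeddings form an open set in $C^1$, so $y=z$. Thus there is $R_0$ such that, on $\{|y|\ge R_0\}$, the map $U''$ is free and $[U'']$ is injective.

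\medskip\noindent{\it The interior region.} From now on we only append blocks of order at least $2$ to $U''$. By \eqref{tail} they are $O(|y|^{-5})$, while $|U'|\simeq|y|^{-4}$. So $|U''|/|U|\to0$ at infinity at every stage.

By separation, the entries of finitely many blocks span all $2$-jets at any given point. By Lemma~\ref{harm} and compactness, we can make $U''$ free on $\{|y|\le R_0\}$, and hence everywhere. This gives (iii).

Consider the pairs $y\ne z$ with $|y|\le R_0$ and $[U(y)]=[U(z)]$. By (iii), $z$ stays in a bounded set. Since $[U]$ is an immersion, these pairs stay away from the diagonal, and so they form a compact set. For each such pair, separation provides two entries whose values at $(y,z)$ are linearly independent. Appending the corresponding blocks removes a neighbourhood of the pair. After finitely many steps (ii) holds.

\medskip\noindent{\it The energy.} For a block $\mathbf V$, integration by parts gives
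$$
\int\mathbf V\cdot(L+\mu)\mathbf V\,dy=\|\mathbf V\|_{\dot H^s}^2-\frac{5-4s}{4s}\|\mathbf V\|_{L^2}^2 .
$$
Since $s<\frac54$, approximating functions of very low or very high frequency shows that this takes both signs on blocks of order $2$. Appending a suitable multiple of one more block gives (iv). Proposition~\ref{q1} is proved. \hfill$\Box$

\subsection{[Step 2] Existence of a flux}
We first find $F_j\in C_c^\infty(\R^3;\E)$ and $\psi_j\in C_c^\infty(\R^3)$ such that
\begin{equation}\label{jet}
\partial_jF_j=\partial_jF_j^0,\qquad F_j\cdot U=3\psi_j,\qquad F_j\cdot\partial_kU=\partial_k\psi_j .
\end{equation}
By (i) and (iv), the test function $U\cdot\partial_jF^0_j$ has integral zero. So there are $\psi_j\in C_c^\infty$ with $\partial_j\psi_j=\frac12U\cdot\partial_jF_j^0$. Define
$$
a_j=3\psi_j-F_j^0\cdot U,\qquad b_{jk}=\partial_k\psi_j-F_j^0\cdot\partial_kU,
$$
$$
c_{lm}=-\tfrac12\e_{iml}\,a_i,\qquad X_{jk}=\e_{jml}\,\partial_mc_{lk}-b_{jk}.
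$$
The matrix $X$ is trace-free, because
$$
X_{jj}=\partial_ja_j-b_{jj}=2\partial_j\psi_j-U\cdot\partial_jF_j^0=0 .
$$
The map in Definition~\ref{free} is onto at every point, so it has a right inverse depending smoothly on $y$. Hence there are $\Theta_l\in C_c^\infty(\R^3;\E)$ with
$$
\Theta_l\cdot U=0,\qquad\Theta_l\cdot\partial_mU=c_{lm},\qquad\e_{jml}\,\Theta_l\cdot\partial_m\partial_kU=X_{jk}.
$$
Differentiating the first two relations gives
$$
\e_{jml}\,\partial_m\Theta_l\cdot U=-\e_{jml}c_{lm}=a_j,\qquad
\e_{jml}\,\partial_m\Theta_l\cdot\partial_kU=\e_{jml}\partial_mc_{lk}-X_{jk}=b_{jk}.
$$
Therefore $F_j=F_j^0+\e_{jml}\partial_m\Theta_l$ satisfies \eqref{jet}.

Write points of $\E$ as $v=(v',v'')$. By (ii) and (iii), $[U]$ is a proper injective immersion into the open subset $\{v''\ne0\}$ of projective space. So the cone
$$
\Sigma=\{\lambda U(y):\lambda\neq0,\ y\in\R^3\}
$$
is a properly embedded submanifold of $\{v\in\E:v''\ne0\}$. Along $\Sigma$ we prescribe
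$$
\Psi_j(\lambda U(y))=\lambda^3\psi_j(y),\qquad\nabla\Psi_j(\lambda U(y))=\lambda^2F_j(y).
$$
The last two identities in \eqref{jet} say that these values and gradients are compatible in the directions tangent to $\Sigma$.

On the intersection of $\Sigma$ with the unit sphere, these data have compact support. Using a tubular neighbourhood and a cut-off, we find a smooth function on the sphere with the prescribed values and normal derivatives. Its odd part has the same data, and we extend that part homogeneously of degree $3$. The resulting $\Psi_j$ satisfies $\nabla\Psi_j(U)=F_j$. This proves Proposition~\ref{q2}, and with it Theorem~\ref{thm2}. \hfill$\Box$

\appendix

\section{The linear profile equation: proof of Lemma \ref{lin}}\label{appA}

Since $\widehat{DU}=-(n+\xi\cdot\nabla)\hat U$, the equation $(L+\mu)U=h$ reads, along each ray $\xi=\rho\theta$,
\begin{equation}\label{ode}
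\partial_\rho\big(\rho^\beta e^{-\rho^{2s}}\hat U\big)=-2s\,\rho^{\beta-1}e^{-\rho^{2s}}\hat h .
\end{equation}
The function \eqref{S} solves this for $\xi\ne0$. By \eqref{Z}, it can also be written
\begin{equation}\label{S2}
\widehat{S_\mu h}(\xi)=-2s\int_0^1e^{(1-\lambda^{2s})|\xi|^{2s}}\lambda^{\beta-1}\hat h(\lambda\xi)\,d\lambda .
\end{equation}
So on the unit ball it is continuous and bounded by $C\sup_{|\xi|\le1}|\hat h|$, and the equation holds across $\xi=0$ in the sense of distributions. For $|\xi|\ge1$, \eqref{S} gives
$$
|\widehat{S_\mu h}(\xi)|\le2s\int_1^\infty e^{1-\lambda^{2s}}\lambda^{\beta-1}|\hat h(\lambda\xi)|\,d\lambda,
$$
and \eqref{Sb} follows from Minkowski's inequality.

Let $h$ be a Schwartz function and $s\ge\frac12$. The value at $0$, and \eqref{sym} for $|\xi|\le1$, follow from \eqref{S2} by differentiating under the integral. For $|\xi|\ge1$, differentiating \eqref{S} shows that all derivatives of $\widehat{S_\mu h}$ decay rapidly. \hfill$\Box$

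\section{Classical formulas for the fractional Laplacian}\label{appB}

Let $0<s<1$ and $n\ge2$. For a bounded function $v$ which is $C^2$ near $y$,
\begin{equation}\label{kernel}
Av(y)=c_{n,s}\ {\rm p.v.}\!\int_{\R^n}\frac{v(y)-v(z)}{|y-z|^{n+2s}}\,dz,\qquad c_{n,s}>0 .
\end{equation}
We use two explicit formulas, for which see \cite{DKK}. The first is
\begin{equation}\label{bubble}
A(1+r^2)^{s-\frac n2}=c'_{n,s}\,(1+r^2)^{-s-\frac n2},\qquad c'_{n,s}>0 .
\end{equation}
The second is $A(r^{i\kappa}Y_\ell)=\gamma_\ell(\kappa)\,r^{i\kappa-2s}Y_\ell$ for $r>0$ and $\kappa\in\R$, where
$$
\gamma_\ell(\kappa)=4^s\,\frac{\Gamma(w_1+s)\,\Gamma(w_2+s)}{\Gamma(w_1)\,\Gamma(w_2)},\qquad w_1=\frac{\ell-i\kappa}2,\quad w_2=\frac{\ell+n-2s+i\kappa}2 .
$$
Any $g\in C_c^\infty(0,\infty)$ can be written $g=\int\tilde g(\kappa)r^{i\kappa}d\kappa$, with $\tilde g$ a Schwartz function. Hence
\begin{equation}\label{mellin}
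A(gY_\ell)=r^{-2s}\Big(\int_\R\gamma_\ell(\kappa)\,\tilde g(\kappa)\,r^{i\kappa}d\kappa\Big)Y_\ell .
\end{equation}
Stirling's formula gives $\Gamma(w+s)/\Gamma(w)=w^s(1+O(|w|^{-1}))$ as $|w|\to\infty$ with $|\arg w|\le\frac{3\pi}4$. Together with Cauchy's estimates, it shows that for fixed $\ell$ the function $\gamma_\ell$ is a symbol of order $2s$, with
\begin{equation}\label{st1}
\gamma_\ell(\kappa)=|\kappa|^{2s}+O(|\kappa|^{2s-1})\qquad\text{as }|\kappa|\to\infty .
\end{equation}
It also gives
\begin{equation}\label{st2}
|\gamma_\ell(\kappa)|\le C(\ell+|\kappa|)^{2s}\quad\text{for }\ell\ge1,\qquad\lim_{\ell\to\infty}\ell^{-2s}\gamma_\ell(\kappa)=1 .
\end{equation}

\end{document}
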